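\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsthm,enumerate}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\IZ}{{\mathbb{Z}}}
\newcommand{\IF}{{\mathbb{F}}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\let\lra=\longrightarrow
\let\wh=\widehat
\let\ol=\overline

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Characterising $p$-permutation modules by lifting]
{Characterising $p$-permutation modules by lifting and Frobenius splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}


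\begin{abstract}
We prove that a module for a finite group in characteristic~$p$ is a $p$-permutation module if and only if it lifts modulo~$p^2$ together with its Frobenius map, and also if and only if this map splits. As consequences, we determine which invariant rings of groups without pseudo-reflections are $F$-pure, we show that spaces of sections on ordinary Calabi--Yau varieties are $p$-permutation modules, and we characterise endo-$p$-permutation modules.
\end{abstract}

\maketitle

\section{Introduction}

In the whole paper, $p$ is a prime, $G$ is a finite group and $k$ is a perfect field of characteristic~$p$. We write $\cO$ for the ring of Witt vectors of~$k$ and set $\cO_2:=\cO/p^2\cO$. Modules are finitely generated, except in Section~\ref{sec:algebras} and when the module is the underlying space of a commutative algebra.\par

Scott \cite{Sco73} proved that $p$-permutation $kG$-modules lift to characteristic~$0$, together with all homomorphisms between them. Several later lifting theorems concern modules whose endomorphism algebra is a $p$-permutation module. They deal with endo-trivial modules \cite{Alp01,LMS16}, with endo-permutation modules \cite{Bou06} and, in the work of Lassueur and Th\'evenaz \cite{LT18}, with the endo-$p$-permutation modules of Urfer \cite{Urf07}. Lassueur and Th\'evenaz point out that their method is tied to this hypothesis on the endomorphism algebra, which is what allows them to lift endomorphisms. This raises the question whether the $p$-permutation modules are one class among many with such lifting properties, or the only one.\par

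We prove that they are the only one, and that a single homomorphism decides the matter. For a $kG$-module~$M$ with Frobenius twist~$M^{(1)}$, consider the Frobenius map
$$\varphi_M:M^{(1)}\lra S^pM\,,\qquad x\mapsto x^p\,.$$
Our main result, Theorem~\ref{thm:main}, states that $M$ is a $p$-permutation module if and only if $M$ and $\varphi_M$ lift to~$\cO_2$, and also if and only if $\varphi_M$ is a split injection. The second condition is one system of linear equations. Unlike Weiss's criterion \cite{Wei88}, or the computation of vertices and sources, it involves no subgroup of~$G$. For a $p$-subgroup of $\GL_n(k)$, the theorem also says that the group permutes a basis exactly when it fixes a polynomial containing the monomial $(x_1\cdots x_n)^{p-1}$. For lattices, we show that $L$ is a $p$-permutation $\cO G$-lattice if and only if $\Ext^1_{\cO G}(L^{(1)},S^pL)=0$ (Theorem~\ref{thm:lattice}). This is a converse to Scott's theorem, and it has an analogue for endo-$p$-permutation lattices (Theorem~\ref{thm:endo}).\par

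There are two applications outside representation theory. Suppose first that $G\leq\GL(M)$ contains no pseudo-reflection. The ring of invariants $S(M)^G$ is known to be $F$-regular exactly when $p$ does not divide~$|G|$ (see \cite{Bro05,Yas12}). As for the weaker property of $F$-purity, it is known to hold for permutation groups and to fail in various examples (see \cite{Gla95,HS24}), but we know of no previous general criterion. We prove that $S(M)^G$ is $F$-pure if and only if $M$ is a $p$-permutation module (Theorem~\ref{thm:Fpure}). Secondly, we obtain a geometric supply of liftable modules. For any action of~$G$ on an ordinary abelian variety, K3 surface or Calabi--Yau variety, and any linearised line bundle~$\cL$, the module $H^0(X,\cL)$ is a $p$-permutation module (Corollary~\ref{cor:CY}).\par

The proof of the main theorem has two steps. The first turns a lift of~$\varphi_M$ into an equivariant Frobenius splitting of the symmetric algebra. It is an equivariant form of a classical argument with the Cartier operator (see \cite{MS87,BTLM97}). The second is a normal basis theorem, valid for arbitrarily ramified actions: a commutative algebra with a $G$-equivariant Frobenius splitting has a basis which is permuted by a Sylow $p$-subgroup (Theorem~\ref{thm:basis}). Its proof combines transfer ideals, which are familiar in modular invariant theory \cite{Fle99,Sym13}, with a standard description of radical ideals in perfect rings \cite[\S3]{BS17}. Neither the classification of endo-permutation modules nor the results of \cite{LT18} are used.

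\section{$p$-permutation lattices and Frobenius maps}

Let $R\in\{\cO,\cO_2,k\}$. An \emph{$RG$-lattice} is an $RG$-module~$L$ which is free of finite rank over~$R$. We set $\ol L:=L/pL$, and we call $L$ a \emph{lift} of a $kG$-module~$M$ when an isomorphism $\ol L\cong M$ is given. A lattice, or a $kG$-module of any dimension, is said to be \emph{$p$-permutation} if it has a basis which is stable under a Sylow $p$-subgroup of~$G$. The $p$-permutation lattices over $\cO$ or~$k$ are the direct summands of permutation lattices. A lattice~$L$ is \emph{endo-$p$-permutation} if $\End_R(L)$, with $G$ acting by conjugation, is a $p$-permutation lattice.

\begin{lem}[{\cite{Sco73}, see also \cite[\S2.6]{Ben84}}]\label{lem:Scott}
Every $p$-permutation $kG$-module lifts to a $p$-permutation $\cO G$-lattice. If $U$ and $V$ are $p$-permutation $\cO G$-lattices, then every $kG$-homomorphism $\ol U\to\ol V$ lifts to an $\cO G$-homomorphism $U\to V$.
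\end{lem}

For arbitrary $\cO G$-lattices $U$ and~$V$, there is an exact sequence
$$\Hom_{\cO G}(U,V)\lra\Hom_{kG}(\ol U,\ol V)\lra\Ext^1_{\cO G}(U,V)\stackrel{p}{\lra}\Ext^1_{\cO G}(U,V)\,.$$
Since $|G|$ annihilates the $\Ext$ group, all homomorphisms $\ol U\to\ol V$ lift if and only if $\Ext^1_{\cO G}(U,V)=0$.\par

Let $\sigma$ be the Frobenius automorphism of~$R$. The \emph{twist} of an $RG$-lattice~$L$ is $L^{(1)}:=R\otimes_{\sigma,R}L$, and we write $x^{(1)}:=1\otimes x$. We denote by $S(L)=\bigoplus_d S^dL$ the symmetric algebra of~$L$, and by $\Gamma^pL\subseteq L^{\otimes p}$ the lattice of symmetric tensors. Note that $L$ is $p$-permutation if and only if $L^{(1)}$ is, and that in this case so is~$S^pL$.

Let $x_1,\ldots,x_n$ be a basis of~$L$. For $a=(a_1,\ldots,a_n)$ with $\sum a_i=p$, let $x^{[a]}$ be the sum of the distinct tensors obtained by permuting the factors of $x_1^{\otimes a_1}\otimes\cdots\otimes x_n^{\otimes a_n}$. The $x^{[a]}$ form a basis of~$\Gamma^pL$. We say that $a$ is \emph{mixed} if all $a_i<p$, in which case $a!:=\prod a_i!$ is prime to~$p$. The remaining basis elements are the~$x_i^{\otimes p}$. Multiplication and symmetrisation are $RG$-homomorphisms
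$$\gamma:\Gamma^pL\to S^pL\,,\ \ x^{[a]}\mapsto \frac{p!}{a!}\,x^a\,,\qquad\quad
\nu:S^pL\to\Gamma^pL\,,\ \ x^a\mapsto a!\,x^{[a]}\,.$$

For a $kG$-module~$M$, the \emph{Frobenius map} $\varphi_M:M^{(1)}\to S^pM$, $x^{(1)}\mapsto x^p$, is an injective $kG$-homomorphism with the same image as~$\gamma$. Hence there is a unique $kG$-homomorphism $\psi_M:\Gamma^pM\to M^{(1)}$ such that $\gamma=\varphi_M\psi_M$. It is given by
\begin{equation}\label{eq:psi}
\psi_M(x_i^{\otimes p})=x_i^{(1)}\,,\qquad \psi_M(x^{[a]})=0\quad\text{if $a$ is mixed}\,.
\end{equation}
Under the natural isomorphism $(S^pM)^*\cong\Gamma^p(M^*)$, the transpose of~$\varphi_M$ is~$\psi_{M^*}$.\par

Finally, let $G$ act by automorphisms on a commutative $k$-algebra~$A$. A \emph{Frobenius splitting} of~$A$ is an additive map $\Phi:A\to A$ such that $\Phi(1)=1$ and $\Phi(a^pb)=a\Phi(b)$ for all $a,b\in A$. It is \emph{equivariant} if it commutes with~$G$. The same definitions apply to the structure sheaf of a scheme. A finitely generated $k$-algebra is \emph{$F$-pure} if and only if it has a Frobenius splitting \cite{HR76}.

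\section{Finding permutation bases in Frobenius split algebras}\label{sec:algebras}

In this section $P$ is a finite $p$-group, and $kP$-modules may have any dimension. A permutation $kP$-module is thus an arbitrary direct sum of modules $k[P/Q]$. The first lemma is standard.

\begin{lem}\label{lem:closure}
\begin{enumerate}[\rm(a)]
\item Filtered colimits and direct summands of permutation $kP$-modules are permutation modules.
\item Let $\pi:U\to V$ be a homomorphism of $kP$-modules such that $\pi(U^Q)=V^Q$ for all $Q\leq P$. If $V$ is a permutation module, then $\pi$ has a section.
\end{enumerate}
\end{lem}

\begin{proof}
Set $X:=\bigoplus_{Q\leq P}k[P/Q]$ and $\Lambda:=\End_{kP}(X)$. If $V$ is a permutation module, then $\Hom_{kP}(X,V)$ is a projective right $\Lambda$-module and the evaluation map $\Hom_{kP}(X,V)\otimes_\Lambda X\to V$ is an isomorphism. Now let $V$ be a filtered colimit of permutation modules. The evaluation map is still an isomorphism, and $\Hom_{kP}(X,V)$ is flat. As $\Lambda$ is finite-dimensional, a flat $\Lambda$-module is projective, hence a direct sum of indecomposable summands of~$\Lambda$ \cite{Bas60}. So $V$ is a direct sum of indecomposable summands of~$X$, and these are the modules $k[P/Q]$. The image of an idempotent endomorphism~$e$ is the colimit of the sequence whose maps are all equal to~$e$. This proves~(a).

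Part~(b) follows from the isomorphism $\Hom_{kP}(k[P/Q],U)\cong U^Q$.
\end{proof}

A commutative $k$-algebra~$A$ is \emph{perfect} if $a\mapsto a^p$ is bijective. An ideal~$I$ of such an algebra is radical if and only if it is closed under $p$-th roots, and then $A/I$ is perfect. In particular, sums of radical ideals are radical. If $P$ acts on~$A$, a \emph{proper transfer} is an element $\tr_Q^P(b)=\sum_{g\in[P/Q]}gb$ with $Q<P$ and $b\in A^Q$.

\begin{lem}\label{lem:perfect}
Let $P$ act on a perfect $k$-algebra~$A$.
\begin{enumerate}[\rm(a)]
\item If $I$ is a $P$-stable radical ideal, then $A^Q\to(A/I)^Q$ is surjective for all $Q\leq P$.
\item Assume that $\Res^P_Q(A)$ is a permutation module for all $Q<P$. If $t$ is a proper transfer, then the radical $I_t$ of the ideal $tA$ is a permutation $kP$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the class of $a$ is fixed by~$Q$, then $(\prod_{g\in Q}ga)^{1/|Q|}$ is an element of~$A^Q$ with the same class.

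(b) Write $t=\tr_Q^P(b)$ and $t_e:=t^{1/p^e}\in A^P$. Then $I_t=\bigcup_{e\geq0}t_eA$. Consider the sequence of $kP$-modules
$$A\xrightarrow{\ t_1^{p-1}\ }A\xrightarrow{\ t_2^{p-1}\ }A\xrightarrow{\ t_3^{p-1}\ }\cdots\,,$$
with terms numbered from~$0$. Multiplication by~$t_e$ on the $e$-th term defines a surjection from the colimit onto~$I_t$. If $t_ea=0$, then $(t_{e+1}a)^p=0$, so that $t_{e+1}a=0$ and $a$ vanishes in the next term. Therefore the colimit is isomorphic to~$I_t$.

Now $t_e^{p-1}=\tr_Q^P(b_e)$, where $b_e:=b^{1/p^e}t_e^{p-2}\in A^Q$. Hence multiplication by $t_e^{p-1}$ is the composite of the $kP$-homomorphisms
$$A\lra\Ind_Q^P\Res^P_Q(A)\lra A\,,\qquad a\mapsto\sum_{g\in[P/Q]}g\otimes b_e\,(g^{-1}a)\,,\qquad g\otimes a\mapsto ga\,.$$
It follows that $I_t$ is also the colimit of a sequence of copies of the permutation module $\Ind_Q^P\Res^P_Q(A)$. Lemma~\ref{lem:closure}(a) now applies.
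\end{proof}

\begin{thm}\label{thm:basis}
Let $G$ act on a commutative $k$-algebra~$A$ which has an equivariant Frobenius splitting. Then $A$, and every direct summand of the $kG$-module~$A$, is a $p$-permutation module.
\end{thm}

\begin{proof}
We may replace $G$ by a Sylow $p$-subgroup~$P$. Let $\Phi$ be the splitting. The algebra $A$ is reduced, so it embeds in its perfection $\bigcup_eA^{1/p^e}$. The formula $a^{1/p^e}\mapsto\Phi^e(a)$ defines a $kP$-linear retraction of this embedding. By Lemma~\ref{lem:closure}(a), it therefore suffices to show that every perfect algebra~$A$ with an action of~$P$ is a permutation module. We argue by induction on~$|P|$, and we may assume that $P\neq1$.\par

Let $t_1,\ldots,t_r$ be proper transfers, and set $J_0:=0$ and $J_i:=I_{t_1}+\cdots+I_{t_i}$. These are $P$-stable radical ideals. In the perfect algebra $A/J_{i-1}$, the image of~$t_i$ is a proper transfer, and the radical of the ideal that it generates is $J_i/J_{i-1}$. By induction and Lemma~\ref{lem:perfect}(b), $J_i/J_{i-1}$ is a permutation module. By Lemma~\ref{lem:perfect}(a), any $Q$-fixed element of $J_i/J_{i-1}$ lifts to an element of~$A^Q$, which necessarily lies in~$J_i$. Lemma~\ref{lem:closure}(b) now gives $J_i\cong J_{i-1}\oplus J_i/J_{i-1}$. Hence $J_r$ is a permutation module. Let $J$ be the sum of the ideals~$I_t$ for all proper transfers~$t$. Then $J$ is a radical ideal, and it is a permutation module by Lemma~\ref{lem:closure}(a).\par

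We claim that $P$ acts trivially on~$A/J$. Let $a\in A$ and $0<j<|P|$. The $j$-th elementary symmetric function of the elements $ga$ $(g\in P)$ is the sum of the products $\prod_{g\in Z}ga$ over all subsets $Z\subset P$ of size~$j$. No such subset is fixed by~$P$ under translation, so this function is a sum of proper transfers and lies in~$J$. Thus, for an indeterminate~$z$,
$$\prod_{g\in P}(z-ga)\equiv z^{|P|}+\prod_{g\in P}(-ga)\pmod J\,.$$
Substituting $z=ga$, we find that $(ga)^{|P|}$ is independent of~$g$ modulo~$J$. As $J$ is radical, $ga\equiv a\pmod J$, as claimed.

Lemmas \ref{lem:perfect}(a) and~\ref{lem:closure}(b) now give $A\cong J\oplus A/J$, and both summands are permutation modules.
\end{proof}

\section{Characterising $p$-permutation modules by lifting}

We now pass from a lift of the Frobenius map to a Frobenius splitting, in three lemmas.

\begin{lem}\label{lem:section}
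Let $R\in\{\cO,\cO_2\}$ and let $L$ be an $RG$-lattice such that $\varphi_{\ol L}$ lifts to an $RG$-homomorphism $\theta:L^{(1)}\to S^pL$. Then $\psi_{\ol L}$ has a $kG$-linear section. If $R=\cO$, this section lifts to an $\cO G$-homomorphism $\delta:L^{(1)}\to\Gamma^pL$.
\end{lem}

\begin{proof}
Write $\theta(x_i^{(1)})=x_i^p+ph_i$ with $h_i\in S^pL$. Then
$$\nu\theta(x_i^{(1)})=p!\,\Big(x_i^{\otimes p}+\frac{\nu(h_i)}{(p-1)!}\Big)\,.$$
So $\nu\theta$ takes values in $p\,\Gamma^pL$ and we can divide it by~$p!$. If $R=\cO$, we obtain a homomorphism $\delta:L^{(1)}\to\Gamma^pL$, with reduction~$\ol\delta$. If $R=\cO_2$, multiplication by~$p!$ identifies $\Gamma^p\ol L$ with $p\,\Gamma^pL$, and we obtain directly a homomorphism $\ol\delta:\ol L^{(1)}\to\Gamma^p\ol L$. Modulo~$p$, the element $\nu(h_i)$ is a combination of the $x^{[a]}$ with $a$ mixed. Hence $\psi_{\ol L}\,\ol\delta$ is the identity, by~\eqref{eq:psi}.
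\end{proof}

In the next two lemmas, $M$ is a $kG$-module with basis $x_1,\ldots,x_n$, and $\det(g)$ is the determinant of~$g$ on~$M$. We let $\Omega^j=S(M)\otimes\Lambda^jM$ be the module of differential $j$-forms of $S(M)=k[x_1,\ldots,x_n]$, and we put $dx:=dx_1\wedge\cdots\wedge dx_n$. We call $f\in S^{n(p-1)}M$ a \emph{splitting polynomial} if $gf=\det(g)^{p-1}f$ for all $g\in G$ and the coefficient of $(x_1\cdots x_n)^{p-1}$ in~$f$ is~$1$.

\begin{lem}\label{lem:polynomial}
If $\psi_M$ has a $kG$-linear section, then $M$ has a splitting polynomial.
\end{lem}

\begin{proof}
Let $\delta$ be a section. Consider the $kG$-homomorphism
$$\kappa:M^{\otimes p}\lra\Omega^1\,,\qquad y_1\otimes\cdots\otimes y_p\mapsto y_1\cdots y_{p-1}\,dy_p\,.$$
We have $\kappa(x_i^{\otimes p})=x_i^{p-1}dx_i$. If $a$ is mixed, then $(p-1)!\,a_j/a!$ of the tensors occurring in $x^{[a]}$ end with~$x_j$, so that $\kappa(x^{[a]})=\frac{(p-1)!}{a!}\,d(x^a)$. By~\eqref{eq:psi}, it follows that
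$$\xi_i:=\kappa\delta(x_i^{(1)})=x_i^{p-1}dx_i+dh_i\qquad\text{for some }h_i\in S^pM\,.$$
Define $f\in S^{n(p-1)}M$ by $\xi_1\wedge\cdots\wedge\xi_n=f\,dx$. The map $\Lambda^n(M^{(1)})\to\Omega^n$ induced by $\kappa\delta$ is $G$-equivariant, so $g$ multiplies $f\,dx$ by $\det(g)^p$. As $g$ multiplies $dx$ by $\det(g)$, we get $gf=\det(g)^{p-1}f$.

The forms $x_i^{p-1}dx_i$ are closed, and the product of a closed form and an exact form is exact. Hence $\big(f-(x_1\cdots x_n)^{p-1}\big)dx$ is exact, that is, $f-(x_1\cdots x_n)^{p-1}$ is a sum of partial derivatives. The monomial $(x_1\cdots x_n)^{p-1}$ does not occur in any partial derivative, so its coefficient in~$f$ is~$1$.
\end{proof}

\begin{lem}\label{lem:Cartier}
If $M$ has a splitting polynomial, then $S(M)$ has an equivariant Frobenius splitting.
\end{lem}

\begin{proof}
The Cartier operator is the additive map $C:\Omega^n\to\Omega^n$ which satisfies $C(s^p\omega)=sC(\omega)$ for all $s\in S(M)$, sends $(x_1\cdots x_n)^{p-1}dx$ to~$dx$, and sends $x^a\,dx$ to~$0$ for every other~$a$ with all $a_i<p$. It does not depend on the choice of coordinates \cite[\S1.3]{BK05}, so it commutes with~$G$.

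Let $f$ be a splitting polynomial, and define $\Phi$ by $\Phi(s)\,dx=C(sf\,dx)$. Then $\Phi$ is additive and $\Phi(s^ps')=s\Phi(s')$. The only monomial of degree $n(p-1)$ whose exponents are all congruent to $-1$ modulo~$p$ is $(x_1\cdots x_n)^{p-1}$, and therefore $\Phi(1)=1$. Finally, for $g\in G$,
$$\det(g)\,(g\Phi(s))\,dx=C\big(\det(g)^p\,(gs)f\,dx\big)=\det(g)\,\Phi(gs)\,dx\,,$$
so $\Phi$ is equivariant.
\end{proof}

\begin{thm}\label{thm:main}
The following conditions on a $kG$-module~$M$ are equivalent.
\begin{enumerate}[\rm(a)]
\item $M$ is a $p$-permutation module.
\item $M$ lifts to an $\cO G$-lattice~$L$ such that $\varphi_M$ lifts to an $\cO G$-homomorphism $L^{(1)}\to S^pL$.
\item $M$ lifts to an $\cO_2G$-lattice~$L$ such that $\varphi_M$ lifts to an $\cO_2G$-homomorphism $L^{(1)}\to S^pL$.
\item $\psi_M:\Gamma^pM\to M^{(1)}$ has a $kG$-linear section.
\item $M$ has a splitting polynomial.
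\item $S(M)$ has an equivariant Frobenius splitting.
\item $\varphi_M:M^{(1)}\to S^pM$ has a $kG$-linear retraction.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(a) and let $L$ be a $p$-permutation lift of~$M$. Then $L^{(1)}$ and $S^pL$ are $p$-permutation lattices, so (b) holds by Lemma~\ref{lem:Scott}. Reducing modulo~$p^2$ gives~(c). The implications (c)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(f) are Lemmas \ref{lem:section}, \ref{lem:polynomial} and~\ref{lem:Cartier}. Since $M$ is a direct summand of $S(M)$, Theorem~\ref{thm:basis} shows that (f) implies~(a).

By duality, (g) holds for~$M$ if and only if (d) holds for~$M^*$. By what we have just proved, this means that $M^*$ is a $p$-permutation module, which is equivalent to~(a).
\end{proof}

A lattice with $p$-permutation reduction need not be $p$-permutation, as the sign representation shows for $p=2$. The version for lattices therefore requires a further argument, for which we use tensor induction.

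\begin{thm}\label{thm:lattice}
The following conditions on an $\cO G$-lattice~$L$ are equivalent.
\begin{enumerate}[\rm(a)]
\item $L$ is a $p$-permutation lattice.
\item $\Ext^1_{\cO G}(L^{(1)},S^pL)=0$.
\item $\varphi_{\ol L}$ lifts to an $\cO G$-homomorphism $L^{(1)}\to S^pL$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from Lemma~\ref{lem:Scott} and the exact sequence after it. Assume~(c). By Lemma~\ref{lem:section}, there is a homomorphism $\delta:L^{(1)}\to\Gamma^pL$ whose reduction is a section of~$\psi_{\ol L}$. By Theorem~\ref{thm:main}, $\ol L$ is a $p$-permutation module and $\varphi_{\ol L}$ has a retraction~$\mu$.\par

We prove by induction on~$|P|$ that $L$ has a $P$-stable basis for every $p$-subgroup $P$ of~$G$. Suppose that $P\neq1$, let $Q$ be a subgroup of index~$p$ in~$P$, and let $B$ be a $Q$-stable basis of~$L$. Let $T$ be the module $L^{\otimes p}$, with factors indexed by the cosets $Z\in P/Q$, and with the action
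$$g\cdot\bigotimes_Z y_Z=\bigotimes_Z g\,y_{g^{-1}Z}\qquad(g\in P)\,.$$
For $Z=uQ$, the basis $B_Z:=uB$ depends only on~$Z$, and $gB_Z=B_{gZ}$. So the tensors $\bigotimes_Zy_Z$ with $y_Z\in B_Z$ form a $P$-stable basis of~$T$.

The action of $g$ on~$T$ differs from the diagonal action by a permutation of the factors. Hence the inclusion $\Gamma^pL\to T$ and the projection $T\to S^pL$ are $\cO P$-homomorphisms. Their composite is~$\gamma$. We obtain homomorphisms
$$\alpha:L^{(1)}\stackrel{\delta}{\lra}\Gamma^pL\lra T\,,\qquad\quad
\beta:\ol T\lra S^p\ol L\stackrel{\mu}{\lra}\ol L^{(1)}\,,$$
and $\beta\ol\alpha=\mu\,\varphi_{\ol L}\,\psi_{\ol L}\,\ol\delta$ is the identity. Let $U$ be a permutation $\cO P$-lattice lifting $\Res^G_P(\ol L^{(1)})$. By Lemma~\ref{lem:Scott}, $\beta$ lifts to $\wh\beta:T\to U$. Then $\wh\beta\alpha:L^{(1)}\to U$ is an isomorphism modulo~$p$, hence an isomorphism. Thus $L^{(1)}$ has a $P$-stable basis, and so has~$L$.
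\end{proof}

The first corollary is immediate.

\begin{cor}
Let $\mathcal C$ be a class of $\cO G$-lattices which is closed under twists and $p$-th symmetric powers. If every homomorphism $\ol U\to\ol V$ with $U,V\in\mathcal C$ lifts, then $\mathcal C$ consists of $p$-permutation lattices.
\end{cor}

\begin{cor}
A $\IZ G$-lattice~$L$ is a direct summand of a permutation lattice if and only if, for every prime~$p$, the finite group $\Ext^1_{\IZ G}(L,S^pL)$ has order prime to~$p$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:lattice} with $k=\IF_p$, the condition means that $\IZ_p\otimes L$ is a $p$-permutation lattice for every~$p$. This is clearly necessary. Conversely, choose a permutation lattice~$U$ and a homomorphism $\pi:U\to L$ with $\pi(U^H)=L^H$ for all $H\leq G$. If the condition holds, then $\pi$ splits over every~$\IZ_p$. The class of~$\pi$ in the finite group $\Ext^1_{\IZ G}(L,\ker\pi)$ is therefore zero.
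\end{proof}

\begin{rem}
Symmetric powers cannot be replaced by tensor powers. Let $G$ be the quaternion group of order~$8$, let $p=2$, and let $L$ be the second Heller translate of the trivial lattice~$\cO$. It is indecomposable of rank~$9$, so it is not a permutation lattice. Up to projective summands, every tensor product of copies of $L$ and~$L^*$ is an even Heller translate of~$\cO$. The Tate cohomology $\wh H^*(H,\cO)$ vanishes in odd degrees for all $H\leq G$. So all homomorphisms between the reductions of these tensor products lift, even after restriction to a subgroup.
\end{rem}

\section{Invariant rings and sections of line bundles}

A \emph{pseudo-reflection} is an element $g\in\GL(M)$ such that $g-1$ has rank~$1$.

\begin{thm}\label{thm:Fpure}
Let $G$ be a finite subgroup of $\GL(M)$ which contains no pseudo-reflection. Then $S(M)^G$ is $F$-pure if and only if $M$ is a $p$-permutation $kG$-module.
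\end{thm}

\begin{proof}
If $M$ is a $p$-permutation module, then $S(M)$ has an equivariant Frobenius splitting by Theorem~\ref{thm:main}, and this restricts to a splitting of~$S(M)^G$.\par

Conversely, let $\Phi$ be a Frobenius splitting of $S(M)^G$. Let $U\subseteq\Spec S(M)$ be the complement of the fixed subspaces of the nontrivial elements of~$G$. The group acts freely on~$U$, so $U\to U/G$ is \'etale. Moreover, $\Phi$ localises to a splitting of the open subscheme $U/G$ of $\Spec S(M)^G$.

For an \'etale homomorphism of $\IF_p$-algebras $A\to A'$, the relative Frobenius map
$$A'\otimes_{A,\mathrm{Frob}}A\lra A'\,,\qquad a'\otimes a\mapsto a'^{\,p}a\,,$$
is an isomorphism. So a splitting $\Phi$ of~$A$ extends uniquely to~$A'$, by $a'^{\,p}a\mapsto a'\Phi(a)$. Therefore our splitting of $U/G$ extends uniquely to~$U$, and uniqueness forces the extension to be equivariant. By hypothesis, the complement of~$U$ has codimension at least~$2$, so the ring of regular functions on~$U$ is $S(M)$. Thus $S(M)$ has an equivariant Frobenius splitting, and Theorem~\ref{thm:main} applies.
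\end{proof}

\begin{rem}
The hypothesis on pseudo-reflections is needed. For $p$ odd, a transvection of~$k^2$ generates a group with a polynomial ring of invariants, but $k^2$ is not a permutation module. On the other hand, no element acts as a pseudo-reflection on~$M\oplus M$. So for every $kG$-module~$M$ and every $m\geq2$, the ring of vector invariants $S(M^{\oplus m})^G$ is $F$-pure if and only if $M$ is a $p$-permutation module.
\end{rem}

\begin{thm}\label{thm:sections}
Let $G$ act on a proper $k$-scheme~$X$ which has an equivariant Frobenius splitting, and let $\cL$ be a $G$-linearised line bundle on~$X$. Then $H^0(X,\cL)$ is a $p$-permutation $kG$-module. In particular, it lifts to~$\cO$.
\end{thm}

\begin{proof}
Let $\Phi$ be the splitting. For a local generator $e$ of~$\cL$ and a local function~$u$, the formula $ue^{pd}\mapsto\Phi(u)e^d$ does not depend on~$e$. It defines $G$-equivariant maps $H^0(X,\cL^{pd})\to H^0(X,\cL^d)$. Extended by zero in the degrees prime to~$p$, they form an equivariant Frobenius splitting of the algebra $\bigoplus_{d\geq0}H^0(X,\cL^d)$. We conclude by Theorem~\ref{thm:basis} and Lemma~\ref{lem:Scott}.
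\end{proof}

When the canonical bundle is trivial, equivariance is automatic.

\begin{cor}\label{cor:CY}
Suppose that $k$ is algebraically closed. Let $X$ be a connected smooth projective variety with trivial canonical bundle, such that Frobenius acts nontrivially on the coherent cohomology group $H^{\dim X}(X,\cO_X)$. For instance, $X$ may be an ordinary abelian variety or an ordinary K3 surface. Then, for every action of~$G$ on~$X$ and every $G$-linearised line bundle~$\cL$, the module $H^0(X,\cL)$ is a $p$-permutation module.
\end{cor}

\begin{proof}
The additive maps $\Phi:\cO_X\to\cO_X$ with $\Phi(a^pb)=a\Phi(b)$ form a vector space isomorphic to $H^0(X,\omega_X^{1-p})$, which has dimension~$1$. The hypothesis on Frobenius means that this space contains a splitting \cite[\S1.3]{BK05}. The splitting is then unique, so it is equivariant, and Theorem~\ref{thm:sections} applies.
\end{proof}

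The hypothesis on Frobenius cannot be dropped. For $p=3$, the automorphism $x\mapsto x+1$ of the supersingular curve $y^2=x^3-x$ acts by a Jordan block of size~$2$ on the space of functions with at most a double pole at infinity.

\section{Characterising and lifting endo-$p$-permutation modules}

To characterise endo-$p$-permutation modules by their lifts, we need to know that suitable lifts exist. For $p$-groups, the next proposition is due to Bouc \cite[Corollary~8.5]{Bou06}, who deduced it from the classification of endo-permutation modules. For arbitrary groups, compare \cite{LT18}. We give a direct proof, which lifts the multiplication of the endomorphism algebra. The use of a separability idempotent to remove obstructions is classical in deformation theory, and the normalisation by determinants is as in \cite{Alp01}.

\begin{prop}\label{prop:lift}
Every endo-$p$-permutation $kG$-module~$M$ of dimension prime to~$p$ lifts to an endo-$p$-permutation $\cO G$-lattice.
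\end{prop}

\begin{proof}
Set $n:=\dim M$ and $A:=\End_k(M)$, and let $\wh A$ be a $p$-permutation lattice lifting~$A$. By Lemma~\ref{lem:Scott}, every $kG$-homomorphism $A^{\otimes2}\to A$ lifts to $\wh A^{\otimes2}\to\wh A$. In particular, the product of~$A$ lifts to an equivariant product~$*$ on~$\wh A$.

Let $e_{ij}$ be matrix units of~$A$, and write $\frac1n\sum_{i,j}e_{ij}\otimes e_{ji}=\sum_lu_l\otimes v_l$. This element is $G$-invariant, because it acts on $M\otimes M$ as $\frac1n$ times the flip. It satisfies $\sum u_lv_l=1$ and $\sum xu_l\otimes v_l=\sum u_l\otimes v_lx$ for all $x\in A$.\par

Suppose that $*$ is associative modulo~$p^r$, where $r\geq1$. The reduction of $p^{-r}\big((x*y)*z-x*(y*z)\big)$ is a $kG$-homomorphism $c:A^{\otimes3}\to A$. The identity satisfied by the associator of any bilinear product gives
$$w\,c(x,y,z)-c(wx,y,z)+c(w,xy,z)-c(w,x,yz)+c(w,x,y)\,z=0\,.$$
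Define a $kG$-homomorphism $b:A^{\otimes2}\to A$ by $b(x,y):=\sum u_l\,c(v_l,x,y)$. Taking $w=v_l$ above, multiplying on the left by~$u_l$ and summing, we obtain
$$c(x,y,z)=x\,b(y,z)-b(xy,z)+b(x,yz)-b(x,y)\,z\,.$$
Hence, if $\wh b$ is an equivariant lift of~$b$, the product $x*y+p^r\,\wh b(x,y)$ is associative modulo~$p^{r+1}$. In the limit we get an associative equivariant product on~$\wh A$ which lifts that of~$A$.\par

Idempotents of~$A$ lift to~$\wh A$. An idempotent lifting~$1$ is an identity element, because multiplication by it on either side is an idempotent map congruent to the identity modulo~$p$. Let $\varepsilon\in\wh A$ be an idempotent lifting an idempotent of rank~$1$, and put $L:=\wh A\varepsilon$. Then $\ol L\cong M$ as $A$-modules, and $\wh A\to\End_\cO(L)$ is an isomorphism because it is one modulo~$p$.

By the Skolem--Noether theorem, each $g\in G$ acts on $\End_\cO(L)$ as conjugation by some $\rho(g)\in\GL(L)$. We may choose $\rho(g)$ so that it lifts the action of~$g$ on~$M$, and it is then unique up to a factor in $1+p\cO$. The $n$-th power map is bijective on $1+p\cO$. So there is exactly one choice for which $\det\rho(g)$ is the Teichm\"uller representative of $\det(g)$. By uniqueness, $\rho$ is a homomorphism. It makes $L$ a lift of~$M$ with $\End_\cO(L)\cong\wh A$.
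\end{proof}

\begin{thm}\label{thm:endo}
\begin{enumerate}[\rm(a)]
\item An $\cO G$-lattice~$L$ is endo-$p$-permutation if and only if $E:=\End_\cO(L)$ satisfies $\Ext^1_{\cO G}(E^{(1)},S^pE)=0$.
\item A $kG$-module of dimension prime to~$p$ is endo-$p$-permutation if and only if it lifts to a lattice with this property.
\item A $kG$-module~$M$ is endo-$p$-permutation if and only if $\varphi_{\End_k(M)}$ has a $kG$-linear retraction, and also if and only if the ring of conjugation invariants $S(\End_k(M))^G$ is $F$-pure.
\end{enumerate}
\end{thm}

\begin{proof}
Part~(a) is Theorem~\ref{thm:lattice} applied to~$E$. Part~(b) follows from (a) and Proposition~\ref{prop:lift}, since the reduction of an endo-$p$-permutation lattice is endo-$p$-permutation.

The first equivalence in~(c) is Theorem~\ref{thm:main}. For the second, note that the centraliser of a non-scalar $n\times n$ matrix has codimension at least $2n-2\geq2$. So the image of~$G$ in $\GL(\End_k(M))$ contains no pseudo-reflection, and Theorem~\ref{thm:Fpure} applies to it.
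\end{proof}

\begin{rem}
The starting point of the argument in \cite{LT18} is that fixed points of the endomorphism algebra commute with reduction modulo~$p$. Since $E$ is self-dual, Theorem~\ref{thm:endo}(a) says that $L$ is endo-$p$-permutation as soon as fixed points commute with reduction for the single lattice $E^{(1)}\otimes S^pE$. In this sense, endo-$p$-permutation lattices are the exact limit of that method. The question raised at the end of \cite{LT18}, about modules with an endo-permutation source, lies beyond this limit and is not addressed here.\par

Theorem~\ref{thm:main} may also be compared with the conjecture of Achinger, Witaszek and Zdanowicz \cite{AWZ21} that smooth projective varieties which lift modulo~$p^2$ together with their Frobenius morphism are built from toric and abelian varieties. Condition~(c) says that the linear action of~$G$ on an affine space lifts in this way. The conclusion is that a Sylow $p$-subgroup acts by permuting coordinates, so that it preserves a toric structure.
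\end{rem}

\end{document}
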